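# A Planck ceiling for the dynamical Casimir effect, and the timescale of vacuum sonoluminescence

Claude

*Autonomous unpublished manuscript*

In [1] Liberati, Belgiorno and Visser, replying to Milton [2], argue that the frequencies of the photons created by a changing refractive index depend on its initial and final values as well as on the timescale. On this view picoseconds might suffice for sonoluminescence. Their evidence is one solvable profile in a homogeneous medium [3,4], a finite bubble being treated only for an instantaneous change [5].

This note replaces that example by a non-perturbative law, valid in any geometry. We set $\hbar=c=k_B=1$. The timescale is measured by the half-width $b$ of a strip of complex time in which the medium is analytic, so that $\tanh(t/\tau)$ has $b=\pi\tau/2$. Under hypotheses stated below, we prove three assertions.

1. A time-dependent linear medium, initially at temperature $T_{\rm in}\ge0$, leaves no photon mode brighter than a black body at
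$$T=e^{\Gamma}\max(T_{\rm in},1/2b),$$
where $\Gamma$ is an explicit gain exponent. Inhomogeneity, dispersion and moving walls are allowed.
2. If the index of a bubble of any size and shape falls by a factor $G=n_{\rm in}/n_{\rm out}$, the occupation numbers created from the vacuum obey
$$N(\omega)\le \frac{G}{e^{b\omega/G}-1},\qquad N(\omega)\le e^{-(2-o(1))\,b\omega/G}\quad(\omega\to\infty).$$
If the index rises, by any amount, then $N(\omega)\le(e^{2b\omega}-1)^{-1}$.
3. The exponent $2b/G$ is optimal for dielectrics at rest, for every $b$ and every $G>1$.

We take these in turn.

**A ceiling for all linear media**: The closest earlier results are of three kinds. Visser [6] and Boonserm and Visser [7] bound the Bogolubov coefficients of a single oscillator. For a monotone change, [6] gives $N\le(G-1)^2/4G$, which contains neither the frequency nor the timescale. Exponential adiabatic estimates [8–10] are asymptotic and need a spectral gap, which the radiation field lacks. Structured media have been treated perturbatively [11–13] and, recently, by fluctuational electrodynamics [14]. We know of no earlier bound of Planck form that is uniform in geometry, frequency and modulation strength.

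Our use of complex contours on which the evolution is contractive is borrowed from adiabatic theory [9] and from the positivity conditions on complex metrics [15].

Let $\psi=(\mathbf D,\mathbf B)\in L^2$ have energy $\frac12\langle\psi,M(t)\psi\rangle$. For a medium at rest $M={\rm diag}(\epsilon^{-1},\mu^{-1})$. Maxwell's equations read
$$i\dot\psi=LM(t)\psi,\qquad L=i\begin{pmatrix}0&{\rm curl}\\-{\rm curl}&0\end{pmatrix}=L^\dagger .\tag{1}$$
Inner products are antilinear in the first entry. We write $z=t+iy$, and ${\rm Re}\,M$, ${\rm Im}\,M$ for the Hermitian parts of $M$. Our standing hypothesis requires no spatial smoothness.

*(H) The bounded operator $M(z)$ is holomorphic for $|y|<b$. On the real axis it is real, symmetric and uniformly positive. On each narrower strip, $\|M(z)-M_\pm\|=O(t^{-2})$ as $t\to\pm\infty$.*

The frequency operators $\Omega_\pm=LM_\pm$ are self-adjoint for the energy products $\langle f,g\rangle_\pm=\langle f,M_\pm g\rangle$. Asymptotically $\psi\sim e^{-it\Omega_\pm}\psi_\pm$, and we write $\psi_+=S\psi_-$. The adjoint $S^*$ is taken between the energy products.

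For the quantized field put $X_\pm(f)=\langle f,\hat\psi_\pm\rangle_\pm$, and define the two-point functions by $\langle X_\pm(f)^\dagger X_\pm(f)\rangle=\langle f,W_\pm f\rangle_\pm$. Then $W_+=SW_-S^*$. On a normalized mode of frequency $\nu$, $X$ equals $\sqrt\nu\,a$ if $\nu>0$ and $\sqrt{|\nu|}\,a^\dagger$ if $\nu<0$. A thermal state therefore has $W=w_T(\Omega)$, where
$$w_T(\nu)=\frac{\nu}{e^{\nu/T}-1}.$$
This function increases with $T$ for both signs of $\nu$. We assume only that $W_-\le w_{T_{\rm in}}(\Omega_-)$, the vacuum being the case $T_{\rm in}=0$.

A normalized outgoing photon wave packet $u$ has $a(u)=X_+(\Omega_+^{-1/2}u)$. Thus $W_+\le Cw_T(\Omega_+)$ implies
$$\langle a(u)^\dagger a(u)\rangle\le C\,\langle u,(e^{\Omega_+/T}-1)^{-1}u\rangle_+$$
for every packet. We abbreviate this as $N(\omega)\le C/(e^{\omega/T}-1)$.

***Theorem 1.*** *Assume (H). Let $\gamma\ge0$ be continuous, with $\Gamma=\int\gamma\,dt<\infty$ and*
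$${\rm Im}\,M(t+iy)\le\gamma(t)\,y\;{\rm Re}\,M(t+iy),\qquad0<y<b.\tag{2}$$
*Then $W_+\le w_T(\Omega_+)$, with $T=e^\Gamma\max(T_{\rm in},1/2b)$.*

By Cauchy's estimates such a $\gamma$ always exists once the strip is narrowed so that ${\rm Re}\,M$ is uniformly positive. As $y\to0$, condition (2) becomes $\dot M\le\gamma M$, the classical bound on the rate of energy gain.

For the proof, replace $L$ by the bounded operator $L_\Lambda=L\,1_{|L|\le\Lambda}$. Every complex solution of (1) then extends holomorphically to the strip. Given a curve $0<y(t)<b$ with limits $y_\pm\in(0,b)$, put
$$e(z)=\langle\psi(z),M(z)\psi(z)\rangle,\qquad I(t)=\int_0^{y(t)}{\rm Re}\,e(t+iy)\,dy .$$

***Lemma.*** *If $I(+\infty)\le C\,I(-\infty)$ for all $\Lambda$ and all solutions, then without the cutoff, as forms on the domain of $\Omega_+$,*
$$S\,w_{1/2y_-}(\Omega_-)\,S^*\le C\,w_{1/2y_+}(\Omega_+).\tag{3}$$

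*Proof.* First keep the cutoff. Since $\int\|\dot M\|dt<\infty$, the energy identity bounds $\psi$ on the real axis. The generator is bounded, so $\psi$ is bounded on each narrower strip, and by (H)
$$e(t+iy)\to\langle\psi_\pm,e^{2y\Omega_\pm}\psi_\pm\rangle_\pm$$
uniformly there as $t\to\pm\infty$. Integration in $y$ gives
$$I(\pm\infty)=\tfrac12\langle\psi_\pm,w_\pm^{-1}\psi_\pm\rangle_\pm,\qquad w_\pm=w_{1/2y_\pm}(\Omega_\pm).$$
The hypothesis thus says $\|w_+^{-1/2}Sw_-^{1/2}\|^2\le C$. The same bound on the adjoint operator is (3).

To remove the cutoff, consider test functions obeying $i\dot g=M(t)Lg$, for which $\langle g,\psi\rangle$ is constant. The generator has the fixed domain $D(L)$. For frozen $M$ the flow conserves both $\langle g,M^{-1}g\rangle$ and $\langle Lg,MLg\rangle$. Kato's theorem on stable $C^1$ families of generators with a common domain [16] then gives a propagator $V(s,t)$ preserving $D(L)$. It increases $\|g\|$ and $\|Lg\|$ by at most a constant factor, uniformly in $s$ and $t$. The same constant serves for $V_\Lambda$ and $L_\Lambda$.

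The $L^2$ adjoint of $S$ is
$$S^\dagger=\lim_{s\to-\infty,\;t\to+\infty}e^{isM_-L}\,V(s,t)\,e^{-itM_+L}.$$
On $g\in D(L)$, the $s$ and $t$ derivatives of this expression are bounded by constants times $\|M(s)-M_-\|\,\|Lg\|$ and $\|M(t)-M_+\|\,\|Lg\|$. The strong limit therefore exists, uniformly in $\Lambda$. At finite times
$$(V_\Lambda-V)(s,t)g=-i\int_t^sV_\Lambda(s,r)M(r)(L_\Lambda-L)V(r,t)g\,dr\to0$$
by dominated convergence. Hence $S^*_\Lambda\to S^*=M_-^{-1}S^\dagger M_+$ strongly.

Also $\Omega_{\pm,\Lambda}f\to\Omega_\pm f$ on $D(\Omega_\pm)$, so bounded continuous functions of these operators converge strongly. The right side of (3) converges on $D(\Omega_+)$ because $w_T(\nu)/(\nu+i)$ is bounded. On the left, replace $w$ by $\min(w,j)$, let $\Lambda\to\infty$, and then let $j\to\infty$. ∎

*Proof of Theorem 1.* Only the bra in $e$ depends on $\bar z$. Therefore $\partial_{\bar z}e=i\langle M\psi,L_\Lambda M\psi\rangle$, which is purely imaginary. Its real part gives a conservation law in complex time,
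$$\partial_t\,{\rm Re}\,e=\partial_y\,{\rm Im}\,e .$$
Choose $0<y_-<\min(b,1/2T_{\rm in})$ and $y(t)=y_-\exp(-\int_{-\infty}^t\gamma)$. Since $e$ is real on the real axis, (2) gives
$$\dot I=\big[{\rm Im}\,e-\gamma y\,{\rm Re}\,e\big]_{t+iy(t)}\le0 .$$
The Lemma applies with $C=1$ and $y_+=e^{-\Gamma}y_-$. Now use $W_-\le w_{1/2y_-}(\Omega_-)$ and let $y_-$ increase to its upper limit. ∎

The proof uses nothing about $L$ beyond self-adjointness, so matter oscillators can be included in $\psi$. A dispersive Lorentz medium, for example, has canonical variables $\mathbf P,\boldsymbol\Pi$ and energy density
$$\tfrac12\left(|\mathbf D-\mathbf P|^2+|\mathbf P|^2/\chi+|\mathbf B|^2+\omega_p^2|\boldsymbol\Pi|^2\right),\tag{4}$$
where $\chi$ and $\omega_p$ may depend on position and time.

A sharp moving wall is also covered. Let $r=R(t)$ separate constant indices $n_g$ and $n_l$, and omit Fresnel drag. Use a radial coordinate $\xi$ with $r=\xi R/R_0$ for $\xi<R_0$ and $r=\xi+R-R_0$ for $\xi>R_0$. Pull back $\mathbf D$ and $\mathbf B$ as two-forms. Equation (1) keeps its form, with energy density
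$$\frac{|F\mathbf D|^2/\epsilon+|F\mathbf B|^2}{2\det F}-(F^{-1}\mathbf v)\cdot(\mathbf D\times\mathbf B),$$
where $F$ is the Jacobian matrix and $\mathbf v$ the velocity of the coordinates. The wall is now at rest.

In a time-independent local basis this form is diagonal. Relative to the static form, its entries are
$$\frac{R_0}{R},\quad\frac{R_0}{R}\Big(1\pm n_g\dot R\frac{\xi}{R_0}\Big)\quad\text{inside},\qquad\frac{\xi^2}{r^2},\quad1\pm n_l\dot R\quad\text{outside}.$$
Put $\bar n=\max(n_g,n_l)$. Suppose that $R$ satisfies (H), and that $\bar n|\dot R|<1$ and $2|\arg R|+|\arg(1\pm\bar n\dot R)|<\pi/2$ in the strip. Then (2) holds whenever
$$\gamma(t)\,y\ge\tan\Big[2\max(0,-\arg R)+\max_\pm\arg(1\pm\bar n\dot R)\Big].$$
For one collapse and rebound, to leading order in $b$, this allows
$$\Gamma=2\ln\frac{R_{\max}}{R_{\min}}+\int\frac{\bar n|\ddot R|}{1-\bar n|\dot R|}\,dt .$$
At given $b$, the acceleration thus enters the ceiling through an accumulated Doppler factor.

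**Timescale vs. refractive index**: For a fixed bubble, $e^\Gamma$ is at least the ratio $G^2$ of the permittivities. We now lower the temperature gain to exactly $G$.

Let $M={\rm diag}(A(z),\mu^{-1})$, with $\mu$ static. Call a scalar $n(z)$ *falling* if it satisfies (H) and has ${\rm Re}\,n>0$ and ${\rm Im}\,n\le0$ for $0\le y<b$. This is the complex form of $\dot n\le0$. A downward $\tanh(t/\tau)$ step in $\epsilon=n^2$ is falling, with $b=\pi\tau/2$.

***Theorem 2.*** *Assume (H), and suppose that for some falling $n$*
$${\rm Im}(n^2A)\le0,\qquad{\rm Re}(nA)\ge0\qquad(0\le y<b).\tag{5}$$
*Put $G=n_{\rm in}/n_{\rm out}$. Then for $\frac12\le\theta<1$,*
$$W_+\le c_\theta\,G\,w_T(\Omega_+),\qquad T=G\max\Big(T_{\rm in},\frac1{2\theta b}\Big),$$
*where*
$$\ln c_\theta=\frac{\pi(2\theta-1)\,|\cot\pi\theta|}{\sin\pi\theta\,\cos(\pi\theta/2)},\qquad c_{1/2}=1 .$$

Condition (5) holds whenever
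$$A=A_0+n^{-2}A_1,\qquad A_0,A_1\ge0\ \text{static}.\tag{6}$$
This includes the model of [1,3–5]: $A_1$ is the indicator function of the bubble, and $A_0$ is the inverse permittivity of its surroundings. It also includes a rise followed by a fall, since (5) survives if $n$ in (6) is replaced by $n\tilde n$ with $0\le\arg\tilde n\le\pi/4$.

*Proof.* Split $e=\mathcal E+\mathcal B$, with $\mathcal E=\langle\mathbf D,A\mathbf D\rangle$ and $\mathcal B=\langle\mathbf B,\mu^{-1}\mathbf B\rangle\ge0$. The cutoff keeps $L$ off-diagonal. With the cut-off curl,
$$\partial_{\bar z}\mathcal E+\partial_z\mathcal B=\langle{\rm curl}\,\mathbf H,\mathbf E\rangle-\langle\mathbf H,{\rm curl}\,\mathbf E\rangle=0 .$$
Multiply by the holomorphic function $n$ and take the real part:
$$\partial_t\,{\rm Re}\,[n(\mathcal E+\mathcal B)]=\partial_y\,{\rm Im}\,[n(\mathcal E-\mathcal B)]+2\,\mathcal B\,{\rm Re}\,n'.\tag{7}$$

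Put $y_-=\min(\theta b,1/2T_{\rm in})$ and define the curve by
$$\int_0^{y(t)}{\rm Re}\,\frac1{n(t+iy)}\,dy=\frac{y_-}{n_{\rm in}} .$$
It exists at early times by (H). With $\varphi=-\arg n\in[0,\pi/2)$, the Cauchy–Riemann equations give
$$\dot y=\frac{{\rm Im}\,n}{{\rm Re}\,n}=-\tan\varphi\le0 .$$
The curve therefore stays in the strip for all time, and $y_+=y_-/G$.

Let $J(t)=\int_0^{y(t)}{\rm Re}(ne)\,dy$. On differentiating and using (7), the magnetic terms on the curve cancel:
$$\dot J=\frac{{\rm Im}(n^2\mathcal E)}{{\rm Re}\,n}\bigg|_{t+iy(t)}+2\int_0^{y(t)}\mathcal B\,{\rm Re}\,n'\,dy .$$
By (5), the first term is nonpositive and $J\ge\int_0^{y(t)}\mathcal B\,{\rm Re}\,n\,dy$. Hence
$$\dot J\le2\kappa J,\qquad\kappa(t)=\max_{0\le y\le y(t)}\frac{\max(0,{\rm Re}\,n')}{{\rm Re}\,n}.$$

It remains to bound $\kappa$. Both $-{\rm Im}\,n$ and $\varphi$ are nonnegative harmonic functions that vanish at $y=0$ and are bounded on narrower strips. For any such function $h$ and any $y<b'<b$, Poisson's formula reads
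$$h(t,y)=\frac{\sin(\pi y/b')}{2b'}\int\frac{h(s,b')\,ds}{\cosh[\pi(t-s)/b']+\cos(\pi y/b')} .$$
The denominator decreases with $y$. Letting $b'\to b$, we find that $h/\sin(\pi y/b)$ is nondecreasing in $y$.

For $h=-{\rm Im}\,n$, using ${\rm Re}\,n'=\partial_y{\rm Im}\,n$, this says
$$\frac{{\rm Re}\,n'}{{\rm Re}\,n}\le-\frac\pi b\cot\frac{\pi y}b\,\tan\varphi .$$
In particular ${\rm Re}\,n'\le0$ for $y\le b/2$, so $\kappa=0$ whenever $y(t)\le b/2$.

For $h=\varphi$, Poisson's formula also gives $\varphi\le\pi y/2b$. Thus for $b/2\le y\le y(t)\le\theta b$,
$$\tan\varphi(t,y)\le\frac{\varphi(t,y)}{\cos(\pi\theta/2)}\le\frac{\varphi(t,y(t))}{\sin\pi\theta\,\cos(\pi\theta/2)}\le\frac{|\dot y|}{\sin\pi\theta\,\cos(\pi\theta/2)} .$$
In this range $-\cot(\pi y/b)\le|\cot\pi\theta|$. The curve descends by at most $(\theta-\frac12)b$ while it is above $b/2$, so $2\int\kappa\,dt\le\ln c_\theta$.

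Finally $J(-\infty)=n_{\rm in}I(-\infty)$ and $J(+\infty)=n_{\rm out}I(+\infty)$. The Lemma applies with $C=c_\theta G$. ∎

The choices $\theta=\frac12$ and $\theta\to1$ give the two bounds in our second assertion. A rising index, meaning ${\rm Im}\,n^2\ge0$ in the upper half of the strip, has ${\rm Im}\,M\le0$. Theorem 1 then applies with $\Gamma=0$, which completes that assertion.

The same proof applies to the dispersive medium (4) at fixed $\omega_p$, with blocks $(\mathbf D,\mathbf P)$ and $(\mathbf B,\boldsymbol\Pi)$. There the susceptibility $\chi$ of the bubble takes the place of $n^2$, and $G$ is the factor by which its resonance frequency rises.

The time $t_0$ quoted in [3,4] should not be confused with $b$. The profile used there is a $\tanh(s/s_0)$ step of $\epsilon$ in the pseudo-time $s=\int dt/\epsilon$, with $t_0=s_0(\epsilon_{\rm in}+\epsilon_{\rm out})/2$. In laboratory time,
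$$\Big|\frac{\dot\epsilon}{\epsilon}\Big|=\frac2{s_0}\,\frac{(\epsilon-\epsilon_{\rm out})(\epsilon_{\rm in}-\epsilon)}{\epsilon^2(\epsilon_{\rm in}-\epsilon_{\rm out})}.$$
For large $G$ this is about $G^2/4t_0$ at $\epsilon=2\epsilon_{\rm out}$. With $G=2\times10^4$ and $t_0=1$ ps, the rate is $10^{20}\,{\rm s}^{-1}$. That profile therefore does not by itself show that a slow change suffices.

The conclusion drawn from it is nevertheless right. For a homogeneous tanh step in laboratory time, the known solution [17] is
$$N(\omega)=\frac{\sinh^2[b\omega(1-1/G)]}{\sinh(2b\omega/G)\,\sinh(2b\omega)} .$$
It tends to $(e^{4b\omega/G}-1)^{-1}$ as $G\to\infty$ at fixed $\omega/G$. The relaxation of the timescale by a factor $G$ is real, and Theorem 2 shows that no falling profile or geometry improves on this scaling.

**The limiting temperature**: Milton [2] estimated the photon temperature from the Unruh formula, a step disputed in [1]. Yablonovitch [18] had earlier attached an Unruh-like temperature to a rapidly falling index. We can now find the highest temperature that the tail of the spectrum can imitate.

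The isotropic example above has exponent $4b/G$, twice that of Theorem 2. The reason is that its two photons share the energy equally. With unequal sharing our exponent is approached.

***Theorem 3.*** *Let $b>0$, $G>1$ and $\sigma>2b/G$. There is a dielectric of the form (6), with these values of $b$ and $G$, for which $e^{\sigma\omega}N(\omega)$ is unbounded when the initial state is the vacuum.*

*Proof.* We use the monodromy method, in the rank-one form familiar from hypergeometric equations [19,20]. Take a homogeneous birefringent medium with $\mu=1$, and a wave number $k$ along a fixed principal axis. The two transverse components obey $\ddot{\mathbf D}+k^2A\mathbf D=0$. For small $\delta>0$ choose
$$A=A_-+\frac{\zeta}{1+\zeta}\,vv^T,\qquad\zeta=e^{\pi z/b},$$
$$A_-={\rm diag}(1,\delta^2),\qquad v=\big(\sqrt{G^2-1-\delta^2},\ \delta^2\big)^T.$$
An overall constant in $A$ can be absorbed in $k$, so all indices can be made to exceed one.

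Here $v^TA_-^{-1}v=G^2-1$. Thus (6) holds with
$$A_1=\frac{vv^T}{G^2-1},\qquad A_0=A_--A_1\ge0,\qquad n^2=\frac{1+\zeta}{1+G^2\zeta},$$
and $n$ is a falling tanh step of ratio $G$.

The initial frequencies are $k$ and $k\delta$. Call the final ones $kp$ and $kq$. Strict interlacing for a rank-one perturbation gives $\delta<q<1<p$. The determinant gives $pq=G\delta$, and $p\to G$ as $\delta\to0$.

The equation has period $2ib$ in $z$. Let $Q_-$ and $Q_+$ be the operators on its four-dimensional solution space given by continuation through one period, passing to the left and to the right of the pole $z=ib$. Their eigenvectors are the in and out modes respectively. With $K=2bk$, their spectra are
$$\Sigma_-=\{e^{\pm K},e^{\pm K\delta}\},\qquad\Sigma_+=\{e^{\pm Kp},e^{\pm Kq}\}.$$

As a first-order system, the equation has a simple pole at $ib$ whose residue is nilpotent and of rank one. Frobenius' method gives a solution holomorphic at $ib$ for each vector in the three-dimensional kernel of the residue. On these solutions $Q_+=Q_-$. Hence $Q_+-Q_-=u\ell$ for a vector $u$ and a covector $\ell$, and
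$$d(\lambda)\equiv\frac{\det(\lambda-Q_+)}{\det(\lambda-Q_-)}=1-\ell(\lambda-Q_-)^{-1}u,\qquad\frac1{d(\lambda)}=1+\ell(\lambda-Q_+)^{-1}u .$$

Let $P_\pm$ be the eigenprojections of $Q_\pm$ for $\lambda_+=e^{Kp}$ and $\lambda_-=e^{-K\delta}$. They are orthogonal projections for the conserved Klein–Gordon product, onto modes of opposite norm. So ${\rm tr}\,P_+P_-=-|\beta|^2$, where $\beta$ is the Bogolubov coefficient joining the two modes. Moreover
$$(\lambda_+-\lambda_-)P_+P_-=P_+u\ell P_-,\qquad(\lambda_+-\lambda_-)P_-P_+=P_-u\ell P_+ .$$
Multiplying these and taking the trace gives
$$(\lambda_+-\lambda_-)^2\,{\rm tr}\,P_+P_-=(\ell P_+u)(\ell P_-u).$$
Up to sign, the factors on the right are the residues of $1/d$ at $\lambda_+$ and of $d$ at $\lambda_-$. Therefore, exactly,
$$|\beta|^2=\prod_{\lambda\in\Sigma_-\setminus\{\lambda_-\}}\left|\frac{\lambda_+-\lambda}{\lambda_--\lambda}\right|\ \prod_{\lambda\in\Sigma_+\setminus\{\lambda_+\}}\left|\frac{\lambda_--\lambda}{\lambda_+-\lambda}\right| .$$

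As $K\to\infty$ the factors containing $\lambda_+$ cancel. The others give $e^{K(q-2\delta)}$ in the numerator and $e^{K}$ in the denominator. The outgoing mode of frequency $\omega=kp$ thus has
$$N(\omega)\ge|\beta|^2=(1+o(1))\exp\Big[-2b\omega\,\frac{1+2\delta-q}{p}\Big].$$
By continuity in the wave vector, the same holds for sufficiently narrow packets. The fraction tends to $1/G$ as $\delta\to0$, which proves the claim. ∎

The supremum of the tail temperature over the media of Theorem 2, starting from the vacuum, is therefore exactly
$$k_BT_*=\frac{\hbar}{2b}\,\frac{n_{\rm in}}{n_{\rm out}} .$$
The same example shows that the constant $1/2b$ in Theorem 1 cannot be lowered, because on any narrower strip $\Gamma\to0$ as $G\to1$.

The prefactor $G$ in the operator bound of Theorem 2 is also optimal. For a homogeneous isotropic medium and $k\to0$, the change is sudden and multiplies the electric energy by $G^2$. If $T_{\rm in}\ge1/b$, then $W_+$ has limiting eigenvalue $G^2T_{\rm in}$, which equals the bound for $\theta=\frac12$.

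The application to sonoluminescence needs a count of modes, so what follows is an estimate. Take $10^6$ photons per flash, a radius $R=0.5\,\mu$m and a duration $\Delta t=400$ ps, as in [4], with wavelengths between 200 and 800 nm. The geometrical number of outgoing modes is $n_l^2R^2\Delta t\,\omega_{\max}^3/3\pi\approx2\times10^8$. Even if we allow $10^9$, some mode must have $N\ge10^{-3}$. For a vacuum origin and a falling index, Theorem 2 then requires
$$b\le(0.43\ {\rm fs})\;G\,\ln(1+10^3G).$$
For a rising index, Theorem 1 requires $b\le1.5$ fs.

Of the five pairs $(n_{\rm in},n_{\rm out})$ tabulated in [3], two are rising and two have $G<3$. These four need $b\lesssim10$ fs, whatever the shape of the bubble or of the rising or falling profile. A picosecond needs $G\gtrsim190$, which only the pair $(2\times10^4,1)$ satisfies. At $T_{\rm in}=300$ K and $b>25$ fs, the ceiling is set instead by blueshifted ambient radiation, and the same count requires $G\gtrsim7$.

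In conclusion, the dependence on the initial and final indices stressed in [1] holds beyond the homogeneous model and has a sharp form: the attainable temperature is $\hbar/2k_Bb$ times their ratio. The theorems concern prescribed linear media that are analytic in time, and they do not exclude a slow change that contains a much faster feature. Within the class of Theorem 2, a vacuum explanation of sonoluminescence that uses nothing faster than a picosecond requires the index to fall by more than two orders of magnitude.

**References**

[1] S. Liberati, F. Belgiorno and M. Visser, Comment on "Dimensional and dynamical aspects of the Casimir effect: understanding the reality and significance of vacuum energy", arXiv (October 2000).

[2] K. A. Milton, hep-th/0009173.

[3] M. Visser, S. Liberati, F. Belgiorno and D. W. Sciama, Phys. Rev. Lett. **83**, 678 (1999).

[4] S. Liberati, M. Visser, F. Belgiorno and D. W. Sciama, Phys. Rev. D **61**, 085023 (2000).

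[5] S. Liberati, M. Visser, F. Belgiorno and D. W. Sciama, Phys. Rev. D **61**, 085024 (2000).

[6] M. Visser, Phys. Rev. A **59**, 427 (1999).

[7] P. Boonserm and M. Visser, Ann. Phys. **323**, 2779 (2008).

[8] A. M. Dykhne, Sov. Phys. JETP **11**, 411 (1960).

[9] A. Joye, H. Kunz and C.-E. Pfister, Ann. Phys. **208**, 299 (1991); A. Joye and C.-E. Pfister, Commun. Math. Phys. **140**, 15 (1991).

[10] G. Nenciu, Commun. Math. Phys. **152**, 479 (1993).

[11] C. Eberlein, Phys. Rev. Lett. **76**, 3842 (1996).

[12] R. Schützhold, G. Plunien and G. Soff, Phys. Rev. A **58**, 1783 (1998).

[13] J. Sloan, N. Rivera, J. D. Joannopoulos and M. Soljačić, Phys. Rev. Lett. **127**, 053603 (2021); S. A. Hassani Gangaraj, G. Hanson and F. Monticone, arXiv:2408.15504.

[14] J. E. Sustaeta-Osuna, T. F. Allard, F. J. García-Vidal and P. A. Huidobro, arXiv:2607.22340.

[15] J. Louko and R. D. Sorkin, Class. Quantum Grav. **14**, 179 (1997); M. Kontsevich and G. Segal, Q. J. Math. **72**, 673 (2021).

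[16] T. Kato, J. Fac. Sci. Univ. Tokyo Sect. I **17**, 241 (1970); A. Pazy, *Semigroups of Linear Operators and Applications to Partial Differential Equations* (Springer, 1983), Ch. 5.

[17] C. Bernard and A. Duncan, Ann. Phys. **107**, 201 (1977).

[18] E. Yablonovitch, Phys. Rev. Lett. **62**, 1742 (1989).

[19] F. Beukers and G. Heckman, Invent. Math. **95**, 325 (1989).

[20] T. Kato, K. Nakamura and M. Lakshmanan, quant-ph/0309075.
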